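\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,euscript}
\usepackage[all]{xy}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\EuScript{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{IDer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\newcounter{numero}[subsection]
\renewcommand{\thenumero}{(\thesubsection.\arabic{numero})}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{numero}\noindent
  {\scshape\thenumero\ #1.}\ \itshape}{\par\medskip}
\newenvironment{note}[1]{\par\medskip\refstepcounter{numero}\noindent
  {\scshape\thenumero\ #1.}\ }{\par\medskip}
\newenvironment{pf}{\par\noindent{\scshape Proof.}\ }{\hfill Q.E.D.\par\medskip}

\title{Hasse--Schmidt derivations and divided powers\\
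through the ideal of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a commutative algebra over a commutative ring $k$. We give short
proofs, in their full generality, of the following results of Narv\'aez Macarro:
(1) The graded ring of differential operators $\gr\diff_{A/k}$ embeds in the
graded dual of $\Sym\Omega_{A/k}$, and receives a compatible map from the
divided power algebra of the integrable derivations.
(2) If the embedding is onto, every derivation is integrable.
(3) When $\Der_k(A)$ is projective of finite rank, each of the two maps is
bijective exactly when every derivation is integrable.
We treat a Hasse--Schmidt derivation as a multiplicative linear map on the ideal
of the diagonal. The second map of (1) then comes from one congruence, and (2)
from one $t$-adic iteration.
\medskip

\noindent Keywords: Hasse--Schmidt derivation, differential operator,
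principal parts, divided powers\\
\noindent {\scshape MSC: 13N15, 13N10}
\end{abstract}

\section*{Introduction}

Let $\delta=\sum v_i\,\partial/\partial x_i$ be a derivation of
$A=k[x_1,\dots,x_d]$. The expansion
$$F(x_1+tv_1,\dots,x_d+tv_d)=\sum_{n\geq0}D_n(F)\,t^n$$
defines operators $D_n$ of order $\leq n$ whose symbols behave like
$\delta^n/n!$, whether or not $n!$ is invertible. They identify the graded ring
of differential operators of $A$ with the divided power algebra
$\Gamma\Der_k(A)$.

Narv\'aez Macarro \cite{nar09} determined what remains of this for an arbitrary
commutative ring $k$ and an arbitrary commutative $k$-algebra $A$. Write
$\Ider_k(A)$ for the module of derivations which are integrable in the sense of
Hasse--Schmidt. His main results are these.
\begin{enumerate}
\item[(A-1)] Iterated commutators define an injective homomorphism of graded
$A$-algebras $\theta:\gr\diff_{A/k}\to(\Sym\Omega_{A/k})^*_{gr}$. The target
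has a canonical divided power structure.
\item[(A-2)] Symbols of Hasse--Schmidt derivations define a homomorphism of
graded $A$-algebras $\vartheta:\Gamma\Ider_k(A)\to\gr\diff_{A/k}$. If
$\QQ\subset A$, it is the usual map $\Sym\Der_k(A)\to\gr\diff_{A/k}$.
\item[(A-3)] The following square, in which $\iota$ and $\phi$ are the natural
maps, commutes:
\begin{equation}\label{square}
\begin{split}
\xymatrix{\gr\diff_{A/k}\ar[r]^-{\theta}&(\Sym\Omega_{A/k})^*_{gr}\\
\Gamma\Ider_k(A)\ar[u]^{\vartheta}\ar[r]^-{\iota}&\Gamma\Der_k(A).\ar[u]_{\phi}}
\end{split}
\end{equation}
\item[(A-4)] If $\theta$ is surjective, then $\Ider_k(A)=\Der_k(A)$. If
$\Der_k(A)$ is projective of finite rank, the bijectivity of $\theta$, the
bijectivity of $\vartheta$ and the equality $\Ider_k(A)=\Der_k(A)$ are
equivalent.
\end{enumerate}
These results underlie the description of $\diff_{A/k}$ as an enveloping algebra
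in \cite{nar18}, where they are quoted from \cite{nar09}. We know of no proof
other than the original one.
\medskip

The purpose of this note is to prove (A-1)--(A-4) more simply, without using any
result of \cite{nar09}. Let $I$ be the kernel of $A\otimes_kA\to A$.
Differential operators are linear forms on $A\otimes_kA$ killing a power of $I$,
and Hasse--Schmidt derivations are multiplicative linear maps $I\to tA[[t]]$.
The argument differs from the original one in three places.
\smallskip

\noindent -) In \cite[\S2.1]{nar09}, $\theta$ is shown to be multiplicative by
an induction on the order and a long rearrangement of sums over subsets. Here
this is read off from the Leibniz formula.
\smallskip

\noindent -) In \cite[\S2.2]{nar09}, three inductions show that the total symbol
of a Hasse--Schmidt derivation is of exponential type, that it depends only on
the first component, and that (\ref{square}) commutes. We reverse the order. One
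congruence shows that $\phi\circ\iota$ lands in the image of $\theta$, and we
define $\vartheta=\theta^{-1}\circ\phi\circ\iota$. Nothing is then left to check.
\smallskip

\noindent -) In \cite[\S2.3]{nar09}, a derivation is integrated by an induction
on the length, each step of which contains an induction on the order. A formula
for the iterated commutators of the components is needed to see that the error
terms are symmetric. We measure instead the failure of multiplicativity on
products of $r$ elements of $I$, for all $r$ at once. This error is symmetric by
definition, and a single iteration corrects all the components together.
\medskip

The statements are Narv\'aez Macarro's. So are the definition of $\theta$ by
principal parts and the idea of cancelling a symmetric error by an operator
having it as symbol. The description of operators by principal parts is
Grothendieck's \cite[16.8]{ega}, and the Leibniz formula for iterated commutators
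is standard (cf.\ \cite[Ch.~9]{nes}). For polynomial and power series rings,
lemma \ref{HS} appears in coordinates in \cite[\S1.3]{nar12}. The comparison of
divided powers with symmetric tensors is due to Roby \cite{roby}. Our
contribution is the derivation of (A-2) and (A-3) from lemma \ref{HS}, and the
iteration in proposition \ref{integrate}.
\medskip

Section 1 fixes the notations and proves the two facts we need on graded duals,
including the existence of their divided powers, which \cite{nar09} leaves to the
reader. Section 2 proves (A-1)--(A-4) and their corollaries. Section 3 gives two
examples.

\section{Notations and preliminaries}

Rings are commutative and unital, except for rings of operators. We write
$M^*=\Hom_A(M,A)$ and $[n]=\{1,\dots,n\}$. For $L\subset[n]$ we put
$L'=[n]\setminus L$ and $x_L=\prod_{i\in L}x_i$.

Regard $\PP=A\otimes_kA$ as an $A$-algebra through its first factor. Let $I$ be
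the kernel of the multiplication $\PP\to A$, and put
$\eps(x)=1\otimes x-x\otimes1$. Then $\PP=A\oplus I$, and the $\eps(x)$ span the
$A$-module $I$. We write $\bar u$ for the class of $u\in I$ in
$\Omega=\Omega_{A/k}=I/I^2$, so that $dx=\overline{\eps(x)}$.

The formula $\widetilde P(a\otimes b)=aP(b)$ gives an $A$-linear bijection
$P\mapsto\widetilde P$ from $\End_k(A)$ to $\PP^*$. If $\delta$ is a derivation,
$\widetilde\delta$ kills $1$ and $I^2$. We identify $\Der_k(A)$ with $\Omega^*$
in the usual way, by $\delta(\bar u)=\widetilde\delta(u)$.

\subsection{Hasse--Schmidt derivations}

A \emph{Hasse--Schmidt derivation} is a sequence $D=(D_n)_{n\geq0}$ in
$\End_k(A)$ such that $D_0=\Id$ and $x\mapsto\sum D_n(x)t^n$ is a $k$-algebra map
$A\to A[[t]]$. A derivation is \emph{integrable} if it equals $D_1$ for some such
$D$ \cite{mat}. If $D,D'$ are Hasse--Schmidt derivations and $a\in A$, so are
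$(\sum_{i+j=n}D_iD'_j)_n$ and $(a^nD_n)_n$. Hence the integrable derivations form
a submodule $\Ider_k(A)$ of $\Der_k(A)$.

\begin{stat}{Lemma}\label{HS}
The formula $\Phi_D(u)=\sum_{n\geq1}\widetilde{D_n}(u)\,t^n$ is a bijection from
the Hasse--Schmidt derivations to the $A$-linear maps $\Phi:I\to tA[[t]]$ such
that $\Phi(uv)=\Phi(u)\Phi(v)$ for all $u,v\in I$.
\end{stat}

\begin{pf}
By extension of scalars, $k$-algebra maps $A\to A[[t]]$ congruent to the identity
modulo $t$ correspond to $A$-algebra maps $\PP\to A[[t]]$ sending $I$ into
$tA[[t]]$. Since $\PP=A\oplus I$, these correspond to multiplicative $A$-linear
maps $I\to tA[[t]]$.
\end{pf}

\subsection{Rings of differential operators}

For $x\in A$, the maps $P\mapsto[P,x]=Px-xP$ are mutually commuting derivations
of the ring $\End_k(A)$. Given $x_1,\dots,x_n\in A$ and $L\subset[n]$, let
$\ad_L$ be the composite of the $[-,x_i]$ for $i\in L$. The Leibniz formula reads
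\begin{equation}\label{leibniz}
\ad_{[n]}(PQ)=\sum_{L\subset[n]}\ad_L(P)\,\ad_{L'}(Q).
\end{equation}
An operator belongs to $\diff^{(n)}$, or has \emph{order} $\leq n$, if
$\ad_{[n+1]}$ kills it for all $x_1,\dots,x_{n+1}$. Thus $\diff^{(-1)}=0$ and
$\diff^{(0)}=A$. By (\ref{leibniz}), the union $\diff=\diff_{A/k}$ is a filtered
ring. The class of $P\in\diff^{(n)}$ in $\gr^n\diff=\diff^{(n)}/\diff^{(n-1)}$ is
denoted by $\sigma_n(P)$.

Evaluating at $u=a\otimes b$ shows that
$\widetilde{[P,x]}(u)=\widetilde P(\eps(x)u)$. Therefore
\begin{equation}\label{bracket}
\widetilde{\ad_{[n]}P}\,(u)=\widetilde P\bigl(\eps(x_1)\cdots\eps(x_n)\,u\bigr)
\qquad(u\in\PP),
\end{equation}
and, since the $\eps(x)$ generate $I$,
\begin{equation}\label{order}
P\in\diff^{(n)}\iff\widetilde P(I^{n+1})=0\qquad(n\geq-1).
\end{equation}

\subsection{Divided powers and graded duals}

The \emph{divided power algebra} $\Gamma N$ of an $A$-module $N$ \cite{roby} has
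generators $\gamma_n(w)$ of degree $n$, for $w\in N$ and $n\geq0$, and relations
\begin{equation}\label{rel}
\begin{gathered}
\gamma_0(w)=1,\qquad\gamma_n(aw)=a^n\gamma_n(w),\qquad
\gamma_i(w)\gamma_j(w)=\tbinom{i+j}{i}\gamma_{i+j}(w),\\
\gamma_n(w+w')=\textstyle\sum_{i+j=n}\gamma_i(w)\gamma_j(w').
\end{gathered}
\end{equation}
One has $\Gamma^1N=N$, and $\Gamma N=\Sym N$ if $\QQ\subset A$. A \emph{divided
power structure} on an ideal $J$ of a ring $B$ \cite[\S3]{bo} is a family of maps
$\varrho_n:J\to B$ satisfying (\ref{rel}) for $w,w'\in J$ and $a\in B$, together
with $\varrho_1(w)=w$, $\varrho_j(J)\subset J$ and
$\varrho_i\circ\varrho_j=\frac{(ij)!}{i!(j!)^i}\varrho_{ij}$ for $j\geq1$.

For an $A$-module $M$, let $S(M)=(\Sym M)^*_{gr}=\bigoplus_n(\Sym^nM)^*$. Its
elements are the linear forms on $\Sym M$ which vanish in large degrees. Let
$S^+(M)$ consist of those which vanish in degree $0$. For $f,g\in S(M)$,
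$h\in S^+(M)$ and $x_1,\dots,x_n\in M$, put
\begin{align*}
(f\star g)(x_1\cdots x_n)&=\sum_{L\subset[n]}f(x_L)\,g(x_{L'}),\\
\varrho_i(h)(x_1\cdots x_n)&=\sum_{\{L_1,\dots,L_i\}}h(x_{L_1})\cdots h(x_{L_i}).
\end{align*}
The last sum is over the unordered partitions of $[n]$ into $i$ nonempty blocks.
Both right-hand sides are symmetric and multilinear, and vanish for large $n$,
so they define elements of $S(M)$.

\begin{stat}{Proposition}\label{PD}
The shuffle product $\star$ makes $S(M)$ a commutative graded $A$-algebra, and
the $\varrho_i$ are a divided power structure on $S^+(M)$.
\end{stat}

\begin{pf}
Given $x_1,\dots,x_n\in M$, let $B=A[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$ and
$\mathrm{ev}(f)=\sum_Lf(x_L)y_L\in B$. The maps $\mathrm{ev}$ jointly separate
the elements of $S(M)$, and
$\mathrm{ev}(f\star g)=\mathrm{ev}(f)\,\mathrm{ev}(g)$. This gives the first
assertion.

For $z=\sum_{L\neq\emptyset}a_Ly_L$, let $\varrho_i(z)$ be the $i$-th elementary
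symmetric function of the terms $a_Ly_L$. Then
$\mathrm{ev}(\varrho_i(h))=\varrho_i(\mathrm{ev}(h))$, so it suffices to check
the axioms in $B$. There they are polynomial identities with integer coefficients
in the coordinates of the elements involved, so we may take $A=\QQ$. The terms
$a_Ly_L$ have square zero, hence $\varrho_i(z)=z^i/i!$, and the axioms hold.
\end{pf}

For $w\in M^*$, the element $\varrho_n(w)$ is homogeneous of degree $n$, and
\begin{equation}\label{rho}
\varrho_n(w)(x_1\cdots x_n)=w(x_1)\cdots w(x_n).
\end{equation}
Since the $\varrho_n$ satisfy (\ref{rel}), there is a homomorphism of graded
$A$-algebras
$$\phi:\Gamma M^*\to S(M),\qquad\phi(\gamma_n(w))=\varrho_n(w).$$

\begin{stat}{Proposition}\label{phi}
If $N=M^*$ is projective of finite rank, $\phi$ is bijective.
\end{stat}

\begin{pf}
As $N$ is a summand of a finite free module, the natural map
$X^*\otimes N\to\Hom_A(X,N)=(X\otimes M)^*$ is bijective for every module $X$.
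Applying this repeatedly, $N^{\otimes n}\to(M^{\otimes n})^*$ is bijective. It is
$\mathfrak S_n$-equivariant, so it identifies $(N^{\otimes n})^{\mathfrak S_n}$
with $(\Sym^nM)^*$. By (\ref{rho}), $\phi$ becomes in degree $n$ the map
$$\Gamma^nN\to(N^{\otimes n})^{\mathfrak S_n},\qquad
\gamma_{\alpha_1}(w_1)\cdots\gamma_{\alpha_d}(w_d)\mapsto
\sum w_{j_1}\otimes\cdots\otimes w_{j_n},$$
where $(j_1,\dots,j_n)$ runs over the words in which each $j$ occurs $\alpha_j$
times. This map is defined for every projective $N$ of finite rank (take
$M=N^*$), and the formula shows that it is natural in $N$. A retract of an
isomorphism is an isomorphism, so we may assume that $N$ is free, with basis
$w_1,\dots,w_d$. Then the displayed monomials span $\Gamma^nN$, and their images
are the orbit sums, which form a basis of $(N^{\otimes n})^{\mathfrak S_n}$.
\end{pf}

\section{Main results}

\subsection{The embedding $\theta$}

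\begin{stat}{Theorem}\label{theta}
The formula
\begin{equation}\label{deftheta}
\theta(\sigma_n(P))(\bar u_1\cdots\bar u_n)=\widetilde P(u_1\cdots u_n)
\qquad(P\in\diff^{(n)},\ u_i\in I)
\end{equation}
defines an injective homomorphism of graded $A$-algebras
$\theta:\gr\diff\to S(\Omega)$. For $x_1,\dots,x_n\in A$ one has
\begin{equation}\label{commutators}
\theta(\sigma_n(P))(dx_1\cdots dx_n)=[\cdots[[P,x_n],x_{n-1}],\dots,x_1].
\end{equation}
\end{stat}

\begin{pf}
The right-hand side of (\ref{deftheta}) is symmetric and $A$-multilinear. By
(\ref{order}), it vanishes when some $u_i$ lies in $I^2$, and it vanishes
identically if and only if $P\in\diff^{(n-1)}$. So $\theta$ is well defined,
$A$-linear and injective, and $\theta(1)=1$. The operator $\ad_{[n]}P$ has order
$\leq0$, so it is the multiplication by its value at $1$. Thus
(\ref{commutators}) is (\ref{bracket}) with $u=1$.

Let $P\in\diff^{(p)}$, $Q\in\diff^{(q)}$ and $n=p+q$. A term of (\ref{leibniz})
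vanishes if $\sharp L>p$ or $\sharp L'>q$, so only those with $\sharp L=p$
remain. By (\ref{commutators}), formula (\ref{leibniz}) now says that
$\theta(\sigma_n(PQ))$ and $\theta(\sigma_p(P))\star\theta(\sigma_q(Q))$ agree on
the products $dx_1\cdots dx_n$. These span $\Sym^n\Omega$.
\end{pf}

Together with proposition \ref{PD}, this proves (A-1). In particular $\gr\diff$
is commutative. Since $\theta(\sigma_1(\delta))=\delta$ for every derivation
$\delta$, the map $\theta$ is bijective in degree $1$. We let
$\tau:\Sym\Der_k(A)\to\gr\diff$ be the algebra map extending $\sigma_1$.

\subsection{The symbols of a Hasse--Schmidt derivation}

\begin{stat}{Proposition}\label{symbol}
If $D$ is a Hasse--Schmidt derivation, then $D_n\in\diff^{(n)}$ and
$\theta(\sigma_n(D_n))=\varrho_n(D_1)$ for all $n\geq0$.
\end{stat}

\begin{pf}
The case $n=0$ is trivial. By lemma \ref{HS}, for $u_1,\dots,u_r\in I$,
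$$\Phi_D(u_1\cdots u_r)=\Phi_D(u_1)\cdots\Phi_D(u_r)\equiv
t^rD_1(\bar u_1)\cdots D_1(\bar u_r)\pmod{t^{r+1}}.$$
Take the coefficient of $t^n$. For $r=n+1$ we get $\widetilde{D_n}(I^{n+1})=0$,
and for $r=n$ we get the required equality, by (\ref{deftheta}) and (\ref{rho}).
\end{pf}

Let $\iota:\Gamma\Ider_k(A)\to\Gamma\Der_k(A)$ be induced by the inclusion. The
next theorem is (A-2) and (A-3).

\begin{stat}{Theorem}\label{vartheta}
There is a unique homomorphism of graded $A$-algebras
$\vartheta:\Gamma\Ider_k(A)\to\gr\diff$ with
$\theta\circ\vartheta=\phi\circ\iota$. It satisfies
$$\vartheta(\gamma_n(D_1))=\sigma_n(D_n)$$
for every Hasse--Schmidt derivation $D$. If $\QQ\subset A$, then
$\Ider_k(A)=\Der_k(A)$ and $\vartheta=\tau$.
\end{stat}

\begin{pf}
By proposition \ref{symbol}, $\phi\circ\iota$ sends each generator
$\gamma_n(D_1)$ to $\theta(\sigma_n(D_n))$. So its image lies in the subalgebra
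$\theta(\gr\diff)$. As $\theta$ is injective,
$\vartheta=\theta^{-1}\circ\phi\circ\iota$ is the unique solution.

If $\QQ\subset A$, the sequence $(\delta^n/n!)_n$ integrates any derivation
$\delta$. The algebra $\Gamma\Der_k(A)=\Sym\Der_k(A)$ is then generated in degree
$1$, where $\vartheta$ and $\tau$ agree.
\end{pf}

\begin{note}{Remark}
The formula for $\vartheta(\gamma_n(D_1))$ is the one which defines $\vartheta$
in \cite{nar09}, so the two maps coincide. By (\ref{rel}), it also shows that the
total symbol $\sum\sigma_n(D_n)t^n$ is of exponential type and depends only on
$D_1$. The same conclusions hold for Hasse--Schmidt derivations of finite length
$m$: the proof of proposition \ref{symbol}, read modulo $t^{m+1}$, applies to all
$n\leq m$.
\end{note}

\subsection{Integrability and differential smoothness}

\begin{stat}{Proposition}\label{integrate}
If $\theta$ is surjective, then every $k$-derivation of $A$ is integrable.
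\end{stat}

\begin{pf}
For an $A$-linear map $\Phi:I\to tA[[t]]$ and $u_1,\dots,u_r\in I$ with $r\geq2$,
put
$$E_\Phi(u_1,\dots,u_r)=\Phi(u_1)\cdots\Phi(u_r)-\Phi(u_1\cdots u_r).$$
This is symmetric and $A$-multilinear. Say that $\Phi$ has \emph{precision} $e$
if $t^{r+e}$ divides $E_\Phi(u_1,\dots,u_r)$ for all $r\geq2$ and all $u_i\in I$.
Given a derivation $\delta$, the map $\Phi_0(u)=\delta(\bar u)t$ kills $I^2$, so
it has precision $0$.

Suppose that $\Phi=\Phi_e$ has precision $e$. Let $h_r(u_1,\dots,u_r)$ be the
coefficient of $t^{r+e}$ in $E_\Phi(u_1,\dots,u_r)$. For $v,w\in I$ we have
$$E_\Phi(vw,u_2,\dots,u_r)=E_\Phi(v,w,u_2,\dots,u_r)
-E_\Phi(v,w)\,\Phi(u_2)\cdots\Phi(u_r),$$
and $t^{r+e+1}$ divides both terms on the right. So $h_r$ vanishes when an
argument lies in $I^2$; that is, it is a linear form on $\Sym^r\Omega$. As
$\theta$ is surjective, there is $Q_r\in\diff^{(r)}$ with
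$\widetilde{Q_r}(u_1\cdots u_r)=h_r(u_1,\dots,u_r)$. Put
$$\Phi_{e+1}(u)=\Phi_e(u)+\sum_{s\geq2}\widetilde{Q_s}(u)\,t^{s+e}.$$
Each $\Phi(u_i)$ is a multiple of $t$ and changes by a multiple of $t^{e+2}$.
Hence $\Phi(u_1)\cdots\Phi(u_r)$ is unchanged modulo $t^{r+e+1}$. Since
$\widetilde{Q_s}(I^r)=0$ for $s<r$, the value $\Phi(u_1\cdots u_r)$ increases by
$h_r(u_1,\dots,u_r)t^{r+e}$ modulo $t^{r+e+1}$. Thus $\Phi_{e+1}$ has precision
$e+1$.

The $\Phi_e$ converge $t$-adically to an $A$-linear map $\Phi_\infty$ with
$\Phi_\infty\equiv\Phi_e\pmod{t^{e+2}}$. So $E_{\Phi_\infty}(u,v)$ is divisible
by $t^{e+2}$ for every $e$, and $\Phi_\infty$ is multiplicative. By lemma
\ref{HS}, $\Phi_\infty=\Phi_D$ for a Hasse--Schmidt derivation $D$. Finally
$D_1=\delta$, because $\Phi_\infty\equiv\Phi_0\pmod{t^2}$.
\end{pf}

The following theorem completes the proof of (A-4).

\begin{stat}{Theorem}\label{main}
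If the $A$-module $\Der_k(A)$ is projective of finite rank, the following are
equivalent:
\begin{enumerate}
\item[(a)] $\theta:\gr\diff\to(\Sym\Omega)^*_{gr}$ is an isomorphism.
\item[(b)] $\vartheta:\Gamma\Ider_k(A)\to\gr\diff$ is an isomorphism.
\item[(c)] $\Ider_k(A)=\Der_k(A)$.
\end{enumerate}
\end{stat}

\begin{pf}
Proposition \ref{integrate} gives (a) $\Rightarrow$ (c). In degree $1$, the map
$\theta$ is bijective and $\theta\circ\vartheta$ is the inclusion
$\Ider_k(A)\subset\Der_k(A)$, whence (b) $\Rightarrow$ (c). Under (c) we have
$\theta\circ\vartheta=\phi$, which is bijective by proposition \ref{phi}. Since
$\theta$ is injective, (a) and (b) follow.
\end{pf}

The corollaries drawn in \cite{nar09} follow as they do there.

\begin{stat}{Corollary}
\begin{enumerate}
\item[(1)] If $\QQ\subset A$ and $\Der_k(A)$ is projective of finite rank, then
$\tau$ is an isomorphism.
\item[(2)] Let $D^1,\dots,D^d$ be Hasse--Schmidt derivations such that
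$D^1_1,\dots,D^d_1$ is a basis of $\Der_k(A)$. Then the operators
$D^1_{\alpha_1}\cdots D^d_{\alpha_d}$ with $|\alpha|\leq n$ form a basis of the
left $A$-module $\diff^{(n)}$.
\item[(3)] If $\Omega$ is projective of finite rank and
$\Sym\Omega\to\gr_I\PP$ is bijective (differential smoothness,
\cite[16.10]{ega}), then (a), (b) and (c) hold.
\end{enumerate}
\end{stat}

\begin{pf}
In (1) and (2), condition (c) holds, so $\vartheta$ is bijective. In (1) we have
$\vartheta=\tau$. In (2), the symbols of the given operators are the images under
$\vartheta$ of the monomial basis of $\Gamma\Der_k(A)$.

In (3), the modules $I^n/I^{n+1}\simeq\Sym^n\Omega$ are projective, hence so are
the $\PP/I^n$. Therefore $I^n/I^{n+1}$ is a direct summand of $\PP/I^{n+1}$, and
every linear form on it extends. By (\ref{order}) and (\ref{deftheta}), $\theta$
is surjective.
\end{pf}

\section{Examples}

\subsection{Where the iteration stops}

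Let $k$ be a field of characteristic $p>0$ and $A=k[x]/(x^p)$. With $u=\eps(x)$
we have $\PP=A[u]/(u^p)$ and $I=(u)$, so $\Omega$ and $\Der_k(A)$ are free of
rank $1$. For $\delta=d/dx$, the first step of the iteration gives
$h_r(u,\dots,u)=1$ for all $r\geq2$. This form is a symbol for $r<p$. It is not
one for $r=p$, since $u^p=0$. Accordingly $\delta$ is not integrable: a
multiplicative $\Phi$ with $\Phi(u)=t+\cdots$ would give
$0=\Phi(u)^p=t^p+\cdots$.

\subsection{The projectivity hypothesis}

Proposition \ref{integrate} needs no hypothesis on $\Der_k(A)$, but its converse
does. Let $k=\QQ$ and $A=\QQ[x]/(x^2)$, so that every derivation is integrable.
For all $n\geq1$ we have $\Sym^n\Omega\simeq A/(x)$, whose dual is nonzero. On
the other hand, $\gr\diff$ is finite-dimensional over $\QQ$. Hence $\theta$ is
not surjective.

\begin{thebibliography}{9}

\bibitem{bo} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology},
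Princeton University Press, 1978.

\bibitem{ega} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
quatri\`eme partie, \emph{Publ. Math. IH\'ES} 32 (1967).

\bibitem{mat} H. Matsumura, Integrable derivations, \emph{Nagoya Math. J.} 87
(1982), 227--245.

\bibitem{nar09} L. Narv\'aez Macarro, Hasse--Schmidt derivations, divided powers
and differential smoothness, \emph{Ann. Inst. Fourier} 59 (2009), no.~7,
2979--3014; arXiv:0903.0246.

\bibitem{nar12} L. Narv\'aez Macarro, On the modules of $m$-integrable
derivations in non-zero characteristic, arXiv:1106.1391.

\bibitem{nar18} L. Narv\'aez Macarro, Rings of differential operators as
enveloping algebras of Hasse--Schmidt derivations, arXiv:1807.10193.

\bibitem{nes} J. Nestruev, \emph{Smooth manifolds and observables}, Graduate
Texts in Mathematics 220, Springer, 2003.

\bibitem{roby} N. Roby, Lois polynomes et lois formelles en th\'eorie des
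modules, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 80 (1963), 213--348.

\end{thebibliography}

\end{document}
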